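# Collision-damped plasmons and Coulomb drag in double quantum well systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate the Coulomb drag between two-dimensional electron gases for an arbitrary intralayer collision integral, keeping the effect of collisions on the density fluctuations as well as on the dc current. The formula holds for momentum transfers $q\ll k_F$ and energy transfers $\hbar\omega\ll k_BT$, at any mean free path and any $T/T_F$. In this range it contains the collisionless, clean hydrodynamic and diffusive theories as limits. For widely separated wells we obtain the plasmon contribution in closed form. It (i) dominates the drag and varies as $T/d^3$, where $d$ is the well separation, and (ii) has a peak, of height $\propto\ln^3$ of the plasmon quality factor, at equal plasma frequencies rather than equal Fermi velocities. It depends on the scattering mechanism even when the dc distribution is a shifted Fermi–Dirac function. Screened remote dopants enhance it by a factor $81/16$, and other mechanisms can reverse its sign.

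## I. Introduction

Two quantum wells that are too far apart for tunneling can still exchange momentum through their density fluctuations. A current in one well then induces a voltage in the other [1,2]. Flensberg and Hu [3,4] showed that the coupled plasmon modes strongly enhance this Coulomb drag at $T\gtrsim0.2T_F$, and the enhancement was later observed [5]. They found numerically a dependence close to $d^{-3}$ and a peak at equal Fermi velocities.

Their formula allows any intralayer scattering in the dc distribution function. The density fluctuations, however, are collisionless, so that plasmons decay only by Landau damping. This damping disappears exponentially as the wells are separated, because the relevant phase velocity grows as $d^{1/2}$. Collisions must then take over.

Collisions have been included in two special situations. The first is elastic impurity scattering [6–8]. Kamenev and Oreg [7] expressed the drag through the rectification functions of the layers and found a $T/d^3$ law for very dirty samples. They noted that plasmons dominate in diffusive samples at $T>1/\tau$, but did not evaluate that contribution. Levchenko [9] has recently treated the diffusive regime by the Boltzmann–Langevin method, without inelastic collisions.

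The second is momentum-conserving scattering, studied by Apostolov, Levchenko and Andreev [10] and by Chen, Andreev and Levchenko [11]. There the current-carrying state is a Galilean boost of equilibrium. A real sample has both kinds of scattering, and neither simplification applies.

In this paper we solve the general case. The expression of drag as rectified nonequilibrium noise is due to Refs. [7,8]. What we add is its derivation and explicit evaluation for any collision integral obeying detailed balance. This requires the *quadratic* part of the collision integral, which does not appear in Ref. [4]. We then carry out the integral over the damped plasmons without a plasmon-pole approximation.

Section II gives the general formula, and Sec. III its form in the plasmon region. The closed result is obtained in Sec. IV, and its dependence on the scattering mechanism in Sec. V. Section VI is a summary, and the longer derivations are in the appendices. We set $\hbar=k_B=1$.

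## II. Boltzmann–Langevin calculation of the drag rate

A field $E$ along $x$ is applied to layer 1, and the current is calculated in layer 2. The wells are thin, their bands have inversion symmetry, and their disorder is uncorrelated. As in Refs. [4,7], the transconductivity $\sigma_{21}$ is small compared with the layer conductivities $\sigma_i$, and the drag resistivity is $\rho_D=\sigma_{21}/\sigma_1\sigma_2$.

### A. Kinetic equation for coupled quantum wells

For $q\ll k_F$ and $\omega\ll T$, each layer obeys [11,12]

$$
\partial_tf+\mathbf v\cdot\nabla f+(e\mathbf E-\nabla\phi)\cdot\partial_{\mathbf p}f=I[f]+\xi .\tag{1}
$$

The potential energy is $\phi_1=V\delta n_1+V_{12}\delta n_2$, and similarly for layer 2. Here $V=2\pi e^2/\epsilon_0q$, $|V_{12}|=yV$ and $y=e^{-qd}$. Fluctuations on the scale $d$ involve many particles and are treated in the Gaussian approximation.

The collision integral $I$ is local. It is a sum over processes $r$ with forward and backward rates $w_r^\pm$. For a function $u(\mathbf p)$, let $[u]_r$ be its sum over the final states minus its sum over the initial states. With $\int_p=2\int d^2p/(2\pi)^2$ and $\xi(u)=\int_pu\xi$,

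$$
\int_p uI=\sum_r[u]_r(w_r^+-w_r^-),\qquad
\overline{\xi(u)\xi(u')}=\sum_r[u]_r[u']_r(w_r^++w_r^-).\tag{2}
$$

The second relation is the spectrum of the Kogan–Shul'man white noise [12].

Write $f=f^0(\varepsilon-\psi)$, where $f^0$ is the Fermi function. Detailed balance fixes the ratio of the two rates, and we expand their geometric mean:

$$
w_r^+/w_r^-=e^{-[\psi]_r/T},\qquad \sqrt{w_r^+w_r^-}=w_r(1+\Theta_r\psi+\dots).\tag{3}
$$

The linear functional $\Theta_r$ is arbitrary. It includes the occupation factors and any dependence of the screened matrix elements on $f$. Thus Eq. (3) covers impurities, equilibrium phonons and electron–electron collisions in any combination.

Let $W=-\partial f^0/\partial\varepsilon$, and define $\langle u,u'\rangle=\int_pWuu'$ without complex conjugation. The linearized collision operator $C\ge0$ and a trilinear form $B$ are defined by

$$
\langle u,Cu'\rangle=\frac1T\sum_rw_r[u]_r[u']_r,\qquad
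B(u,u';c)=\frac1T\sum_rw_r[u]_r[u']_r\,\Theta_rc .
$$

Equations (2) and (3) then give

$$
\int_puI=-\langle u,C\psi\rangle-B(u,\psi;\psi)+O(\psi^3).\tag{4}
$$

Particle conservation gives $C1=0$. We assume that momentum relaxes, so that all zero modes of $C$ are even in $\mathbf p$.

We need the solutions $\ell$ and $s$ of two linear equations. With $v\equiv v_x$,

$$
C\ell=v,\qquad Ls=-i\mathbf q\cdot\mathbf v,\qquad L\equiv C-i\omega+i\mathbf q\cdot\mathbf v .\tag{5}
$$

A dc field produces $\delta f=WeE\ell$, so $\ell$ is the function $v_x\tau(\mathbf k)$ of Ref. [4] and $\sigma=e^2\langle v,\ell\rangle$. A potential wave produces $\delta f=Ws\phi$, so the polarization function is $\chi=\langle1,s\rangle$.

### B. Transconductivity

Put $\delta f=Wc$ and $M=(1-2f^0)/T$. Then $\psi=c-Mc^2/2+\dots$, and Eq. (4) becomes $\int_p\ell I=-\langle v,c\rangle+K(c,c)$, where

$$
2K(u,u')=\langle v,Muu'\rangle-B(\ell,u;u')-B(\ell,u';u).\tag{6}
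$$

Since $\ell$ is odd, $K$ couples only functions of opposite parity.

Multiply Eq. (1), with $E=0$, by $\ell$, integrate over $\mathbf p$, and average over space and time. The dc current is

$$
j/e=\overline{-\nabla\phi\cdot\langle\partial_{\mathbf p}\ell,c\rangle+K(c,c)} .\tag{7}
$$

For a wave, $c=s\phi$, this gives $j=e\Gamma\overline{\phi^2}$, with the rectification function

$$
\Gamma(\mathbf q,\omega)=\mathrm{Re}\left[i\langle\mathbf q\cdot\partial_{\mathbf p}\ell,s\rangle+K(s^*,s)\right].\tag{8}
$$

Two facts now determine the drag. The first concerns the spectrum $N$ of the density fluctuations produced by $\xi$ at fixed $\phi$. In the driven layer it violates the fluctuation–dissipation theorem by

$$
\delta N\equiv N+\frac{2T}{\omega}\,\mathrm{Im}\chi=\frac{2TeE}{\omega^2}\,\Gamma+O(E^2),\tag{9}
$$

where both $N$ and $\chi$ include the dc field. This is a relation of the quadratic fluctuation–dissipation type [7,13]. We prove it for the general collision integral in Appendix A.

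The second is that only $\delta N_1$ produces a current in layer 2:

$$
j_2=e_2\int\frac{d^2q\,d\omega}{(2\pi)^3}\,\Gamma_2\,|U_{12}|^2\,\delta N_1,\qquad
U_{12}=\frac{V_{12}}{(1-V\chi_1)(1-V\chi_2)-V_{12}^2\chi_1\chi_2}.\tag{10}
$$

The corresponding cancellation for the force term of Eq. (7) was found in Refs. [9,11]. Appendix B extends it to the collision term. Combining Eqs. (9) and (10),

$$
\sigma_{21}=2Te_1e_2\int\frac{d^2q\,d\omega}{(2\pi)^3}\,\frac{|U_{12}|^2\,\Gamma_1\Gamma_2}{\omega^2}.\tag{11}
$$

This is symmetric in the layers, as Onsager's relation demands.

### C. Drag rate for isotropic parabolic bands

Define $\tau$ by $\sigma=ne^2\tau/m$, and $Y$ by $\Gamma=(\tau/m)q_xY(q,\omega)$. The drag rate is $\tau_D^{-1}=n_1e^2\rho_D/m_1$, with

$$
\rho_D=\frac{T}{2\pi^2e_1e_2n_1n_2}\int_0^\infty dq\,q^3\int_0^\infty d\omega\,\frac{|U_{12}|^2\,Y_1Y_2}{\omega^2}.\tag{12}
$$

Equations (5), (6), (8) and (12) hold for every collision integral of the form (2) and (3). Two limits connect them with earlier work.

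If collisions are negligible in $L$, then $\mathrm{Im}\,s=-\pi\omega\delta(\omega-\mathbf q\cdot\mathbf v)$. The first term of Eq. (8) is of order $\tau$. The second is of order $\tau^0$, because $K$ has no part diagonal in $\mathbf p$. Hence $\Gamma=\pi\omega\langle\mathbf q\cdot\partial_{\mathbf p}\ell,\delta(\omega-\mathbf q\cdot\mathbf v)\rangle$, and Eq. (12) is the formula of Ref. [4] for $q\ll k_F$ and $\omega\ll T$.

If momentum is relaxed by point impurities, then $\ell=\tau v$ and $K=0$ for any electron–electron scattering. Hence $Y=-\mathrm{Im}\chi$. This is the relation of Refs. [6,7], and for $\tau\to\infty$ that of Ref. [11].

## III. Coupled plasmon modes in the presence of collisions

Take $\mathbf q$ along $x$, and split $s$ into its odd and even parts, $s=-iqa-q^2b$. With $G=(C-i\omega)^{-1}$, Eq. (5) is equivalent to

$$
(C-i\omega+q^2vGv)\,a=v,\qquad b=G(va).\tag{13}
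$$

Since $G1=i/\omega$, we have exactly

$$
\chi=-\frac{iq^2}{\omega}\langle v,a\rangle,\qquad
Y=\frac{mq^2}{\tau}\,\mathrm{Im}\left[\langle\partial_x\ell,b\rangle+2K(a^*,b)\right],\tag{14}
$$

where $\partial_x=\partial/\partial p_x$.

At the plasmon frequencies the term $q^2vGv$ is a small correction (Appendix C), so $a=Gv$. Each layer is then described by two functions of frequency, a relaxation rate $\gamma(\omega)$ and a ratio $\Lambda(\omega)=-Y/\mathrm{Im}\chi$:

$$
\langle v,a\rangle=\frac{n/m}{\gamma(\omega)-i\omega},\qquad
\Lambda(\omega)=\frac{m\omega}{\tau}\,\frac{\mathrm{Im}\left[\langle\partial_x\ell,b\rangle+2K(a^*,b)\right]}{\mathrm{Re}\langle v,a\rangle}.\tag{15}
$$

Physically, $\Lambda$ is the ratio of the rectified current to the current obtained by treating the momentum absorbed from the wave as a uniform force. It is a photon-drag coefficient of the kind reviewed in Ref. [14].

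Let $\omega_i^2=\Omega_i^2\,qd$, where $\Omega_i^2=2\pi n_ie^2/\epsilon_0m_id$. Then $V\chi_i=\omega_i^2/[\omega(\omega+i\gamma_i)]$, and the frequency integral in Eq. (12) becomes

$$
J(q)=y^2\omega_1^2\omega_2^2\int_0^\infty d\omega\,\frac{\Lambda_1\Lambda_2\,\mathrm{Re}\gamma_1\,\mathrm{Re}\gamma_2}{|Q|^2},\tag{16}
$$

$$
Q=(\omega_1^2-\omega^2-i\omega\gamma_1)(\omega_2^2-\omega^2-i\omega\gamma_2)-y^2\omega_1^2\omega_2^2 .
$$

The zeros of $Q$ are the damped optic and acoustic plasmons.

To state when this applies, let $v_0$ be the typical carrier velocity and $\kappa$ the static screening wave vector. Let $l=v_0/\gamma$ be the transport mean free path, and $l_*$ the shortest mean free path, for instance the electron–electron one. Appendix C shows that Eq. (16) gives the leading term of the *total* drag when

$$
\kappa d\gg x_c\max\left(x_c,\ \frac ld,\ \frac l{l_*}\right),\qquad x_c=\ln\left(2+\frac\Omega\gamma\right).\tag{17}
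$$

The kinetic equation itself requires $x_c/d\ll mv_0$ and $\Omega\sqrt{x_c}\ll T$. For a given sample at fixed temperature, all these conditions hold at large $d$.

## IV. The drag rate at large well separation

### A. Evaluation of the frequency integral

The functions $\gamma_i$ and $\Lambda_i$ are constant over the important frequencies in three cases.

**(a) Overdamped plasmons, with any collision integral.** For $\Omega\ll\gamma$ the integral is concentrated at $\omega\sim\Omega^2/\gamma$. At large $d$ this lies below all relaxation rates, so $\gamma=1/\tau$ and $\Lambda=\Lambda(0)$.

**(b) Underdamped plasmons, with any collision integral.** If $\Omega$ exceeds all collision rates, the integral is concentrated at the resonances. There $\gamma=\gamma(\infty)=m\langle v,Cv\rangle/n$ and $\Lambda=\Lambda(\infty)$. When all rates are comparable, this case occupies the range $(l/\kappa)^{1/2}\ll d\ll\kappa l^2$, up to logarithms.

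**(c) Elastic impurities and an electron–electron rate $\gamma_{ee}\gg\gamma,\Omega$, with any $\Omega/\gamma$.** Here $a=\beta v$ and $b=(i\beta/\omega)Pv^2$, where $\beta=(1/\tau-i\omega)^{-1}$ and $P$ projects on the zero modes of $C$. The numerator and denominator of $\Lambda$ in Eq. (15) then depend on frequency only through the common factor $|\beta|^2$. Thus $\gamma=1/\tau$ and $\Lambda=\Lambda(0)$.

In each case $Q=z^4+A_3z^3+A_2z^2+A_1z+A_0$, with $z=-i\omega$ and

$$
A_3=\gamma_1+\gamma_2,\quad A_2=\omega_1^2+\omega_2^2+\gamma_1\gamma_2,\quad A_1=\gamma_1\omega_2^2+\gamma_2\omega_1^2,\quad A_0=(1-y^2)\omega_1^2\omega_2^2 .
$$

The Hurwitz determinant is

$$
H=A_1A_2A_3-A_1^2-A_0A_3^2=\gamma_1\gamma_2\left[(\omega_1^2-\omega_2^2)^2+A_1A_3\right]+y^2\omega_1^2\omega_2^2A_3^2 .
$$

It is positive, so all zeros of $Q$ have $\mathrm{Re}\,z<0$. For such a quartic [15],

$$
\int_0^\infty\frac{d\omega}{|Q|^2}=\frac{\pi(A_2A_3-A_1)}{2A_0H}.
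$$

Using $A_2A_3-A_1=(H+A_0A_3^2)/A_1$, we find

$$
J=\frac\pi2\,\Lambda_1\Lambda_2\,\frac{\gamma_1\gamma_2}{A_1}\left[\frac{y^2}{1-y^2}+\frac{y^2\omega_1^2\omega_2^2A_3^2}{H}\right].\tag{18}
$$

From here on $\sigma_i=n_ie^2/m_i\gamma_i$, with the rate appropriate to each case. Then $\gamma_1\gamma_2/A_1=\epsilon_0/[2\pi q(\sigma_1+\sigma_2)]$. We insert Eq. (18) into Eq. (12), set $x=qd$, and use $\int_0^\infty x^2dx/(e^{2x}-1)=\zeta(3)/4$. The result is

$$
\boxed{\ \rho_D=\frac{\epsilon_0\,T\,\Lambda_1\Lambda_2}{32\pi^2e_1e_2\,n_1n_2\,(\sigma_1+\sigma_2)\,d^3}\,\big[\zeta(3)+R(\Delta,g)\big]\ }\tag{19}
$$

where

$$
R(\Delta,g)=4\int_0^\infty\frac{x^2\,dx}{1+(\Delta^2+g^2/x)\,e^{2x}}.\tag{20}
$$

The detuning $\Delta$ and the damping $g$ are

$$
\Delta=\frac{\sqrt{\gamma_1\gamma_2}}{\gamma_1+\gamma_2}\left(\frac{\Omega_1}{\Omega_2}-\frac{\Omega_2}{\Omega_1}\right),\qquad
g^2=\frac{\gamma_1\gamma_2}{\gamma_1+\gamma_2}\left(\frac{\gamma_1}{\Omega_1^2}+\frac{\gamma_2}{\Omega_2^2}\right).
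$$

For identical wells $\Delta=0$ and $g=\gamma/\Omega$. With $q_{TF}=2me^2/\epsilon_0$, their drag rate is

$$
\frac1{\tau_D}=\frac{\gamma\Lambda^2}{16}\,\frac{T}{T_F}\,\frac{\zeta(3)+R(0,\gamma/\Omega)}{(k_Fd)^2\,q_{TF}d}.\tag{21}
$$

### B. Dependence on separation and density ratio

For strong damping, $R\le3/2g^2\to0$. With identical wells and $\Lambda=1$, Eq. (19) then reproduces the dirty-limit result of Kamenev and Oreg, including its numerical coefficient [Eq. (28) of the preprint of Ref. 7].

For weak damping, Eq. (20) is a Fermi integral:

$$
R(\Delta,0)=-\mathrm{Li}_3(-\Delta^{-2})=\frac43\ln^3\frac1{|\Delta|}+\frac{\pi^2}3\ln\frac1{|\Delta|}+O(\Delta^2).\tag{22}
$$

On resonance, $R(0,g)\simeq\frac43\ln^3(1/g)$ with logarithmic accuracy. The drag therefore follows a $d^{-3}$ law away from resonance, and $d^{-3}\ln^3(\Omega/\gamma)$ on resonance. The logarithm arises because the two plasmons stay hybridized until their splitting, of order $\Omega e^{-qd}$, falls below the linewidth or the detuning. Logarithmically large wave vectors also control the clean theory [10,11].

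The function $R$ decreases strictly with $\Delta^2$, while the prefactor in Eq. (19) is smooth. For $g\ll1$ the drag thus has a peak of width $|\Delta|\sim g$ at

$$
n_1/m_1=n_2/m_2 .\tag{23}
$$

For equal masses this coincides with the condition of Refs. [3,4]. For unequal masses it gives $n_2/n_1=m_2/m_1$, whereas equal Fermi velocities require $(m_2/m_1)^2$. In unequal wells, nonlocal dispersion shifts $\Delta$ by $O(x_c/\kappa d)$, and this rounds the top of the peak if it exceeds $g$. Related plasmon effects are known in near-field heat transfer [16,17].

We can compare Eq. (19) with the collisionless theory. For identical degenerate wells with $T\gg v_F/d$, the particle–hole continuum contributes the known $T/d^5$ term [2,11], $\rho_D^{ph}=\pi^2T/(360e^2n^2q_{TF}^2v_Fd^5)$. Hence

$$
\frac{\rho_D}{\rho_D^{ph}}=\frac{45}{2\pi^3}\,\Lambda^2\,[\zeta(3)+R]\,\frac{q_{TF}d^2}{l}.
$$

Collisional damping thus dominates well before $d$ reaches the mean free path.

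## V. Drag rate as a function of the scattering mechanism

It remains to find $\Lambda$. For $\omega\to0$ we have $a\to\ell$ and $b\to(i/\omega)P(v\ell)$.

If $c$ is a zero mode of $C$, the state $\psi=c$ is another equilibrium. Applying the dc field to this state and multiplying Eq. (1) by $\ell$ shows that its conductivity is changed by $\delta\sigma[c]=e^2[\langle\partial_x\ell,c\rangle+2K(\ell,c)]$. Equation (15) therefore gives

$$
\Lambda(0)=\frac n\sigma\,\delta\sigma[c],\qquad c=\frac{P(v\ell)}{\langle v,\ell\rangle}.\tag{24}
$$

This $c$ adds unit density, so $\Lambda(0)=d\ln\sigma/d\ln n$. If phonons relax the energy, the derivative is isothermal. If collisions conserve only particle number and total energy, each added particle brings the energy $\langle\varepsilon v,\ell\rangle/\langle v,\ell\rangle$ that it carries in dc transport. Equation (24) extends the factor $\partial\sigma/\partial n$ of the degenerate diffusive theory [9,18] to any temperature and to inelastic scattering.

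For $\omega\to\infty$ we expand $G=i/\omega+C/\omega^2+\dots$, which gives

$$
a=\frac{iv}\omega+\frac{Cv}{\omega^2}+\dots,\qquad b=-\frac{v^2}{\omega^2}+\frac{i}{\omega^3}\left[v\,Cv+C(v^2)\right]+\dots
$$

Consequently

$$
\Lambda(\infty)=\frac m\tau\,\frac{\langle\partial_x\ell,\ v\,Cv+C(v^2)\rangle+2K(v,v^2)}{\langle v,Cv\rangle}.\tag{25}
$$

In high-mobility samples $\gamma_{ee}\gg\gamma$, and the dc distribution is a shifted Fermi–Dirac function. The scattering mechanism then drops out of the formula of Ref. [4]. It does not drop out of Eq. (25), which reduces to (Appendix D)

$$
\Lambda(\infty)=1-\frac{d\ln\gamma}{d\eta}\bigg|_{\eta=0}.\tag{26}
$$

Here $\gamma(\eta)$ is the momentum relaxation rate of the stretched distribution $f^0(p_x/(1+\eta),p_y)$ when it drifts rigidly along $x$. We give two examples, both for elastic impurities and $\gamma_{ee}\gg\gamma$.

*Power-law scattering.* Let the matrix elements be fixed, with transport rate $\gamma_{\rm tr}(\varepsilon)\propto\varepsilon^{-\alpha}$. Then

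$$
n\gamma=\int_pf\,\partial_x(p_x\gamma_{\rm tr})=\int_pf\,\gamma_{\rm tr}(1-2\alpha\cos^2\theta).
$$

Stretching adds $\eta Wmv^2$ to $f$. The relative change of $n\gamma$ is therefore $\eta(1-3\alpha/2)$, and that of $n$ is $\eta$. In Eq. (24), $c=\varepsilon/n$, which rescales all energies in proportion to $n$. At any $T/T_F$ we find

$$
\Lambda(\infty)=1+\tfrac32\alpha,\qquad\Lambda(0)=1+\alpha .\tag{27}
$$

Suppose that one well has $-1<\alpha<-2/3$ and the other has $\alpha=0$. The drag between the two electron layers is then negative for $\Omega\gg\gamma_{ee}$ and positive for $\Omega\ll\gamma_{ee}$. It changes sign as the wells are separated.

*Screened remote dopants.* Let $T\ll T_F$, and let the typical momentum transfer $k$ satisfy $1/d\ll k\ll k_F,q_{TF}$. The screening must now follow the distribution. The friction force is proportional to $\mathrm{Im}\chi/|1-V\chi|^2\simeq-V^{-2}\,\mathrm{Im}(1/\chi)$, evaluated with the collisionless $\chi$ at the Doppler frequency.

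Along a direction $\theta$, the stretched Fermi sea has half-width $p_\theta=k_F(1+\eta\cos^2\theta)$. For small $\omega/k$,

$$
\chi=-\frac{2nm}{p_\theta^2}\left(1+\frac{im\omega}{kp_\theta}\right).
$$

Thus $n\gamma\propto n^{-1}\int d\theta\,p_\theta\cos^2\theta$, and $d\ln\gamma/d\eta=\frac34-2$. Isotropic compression gives $\gamma\propto n^{-3/2}$. Hence

$$
\Lambda(\infty)=9/4,\qquad\Lambda(0)=5/2 .\tag{28}
$$

Underdamped plasmons in two such wells give $81/16$ times the drag of wells with point impurities and the same mobility.

## VI. Discussion and summary

We have expressed the drag, for any intralayer collision integral obeying detailed balance, through the solutions of two linear kinetic equations and the quadratic vertex $K$. This removes the restriction to collisionless fluctuations in Ref. [4], to momentum conservation in Refs. [10,11], and to elastic scattering in Refs. [6–9]. At large separation the result is Eq. (19). The plasmon drag is then linear in $T$ at fixed scattering parameters, proportional to the momentum relaxation rate, and resonant at equal plasma frequencies.

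The results are derived within Boltzmann–Langevin theory, and the errors in Appendix C are asymptotic estimates without explicit constants. Phonon exchange between the wells and Fermi-liquid corrections are not included.

The narrowly spaced wells studied numerically in Ref. [4] do not satisfy Eq. (17). The peak near $0.5T_F$ and the approximate $d^{-3}$ behavior found there are due to Landau damping, and we do not contradict them. When $q\sim k_F$ or $\omega\gtrsim T$ is important, the quantum formula of that paper is still needed.

Two tests at large separation would distinguish the mechanisms. The drag should increase when the mobility is lowered. In wells with different masses, the density peak should lie at Eq. (23).

## Appendix A: Noise of the driven layer

We work to first order in $E$. The mean distribution is $\bar f=f^0(\varepsilon-eE\ell)$. Let $\bar W=\bar f(1-\bar f)/T$, so that $\partial_{\mathbf p}\bar f=-\bar W(\mathbf v-eE\,\partial_{\mathbf p}\ell)$.

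Write a fluctuation as $\bar Wc$ and linearize Eq. (4) about $\bar f$. Define $h$ as the solution of the adjoint equation: for all $c$,

$$
\int_p\bar Wc\left[i(\mathbf q\cdot\mathbf v-\omega)h-eE\,\partial_xh\right]+\langle h,Cc\rangle+eE\left[B(h,c;\ell)+B(h,\ell;c)\right]=\int_p\bar Wc .\tag{A1}
$$

Multiplying the linearized Eq. (1) by $h$ gives $\delta n=i\phi\int_ph\,\mathbf q\cdot\partial_{\mathbf p}\bar f+\xi(h)$. Therefore

$$
\mathrm{Im}\chi=-\mathrm{Re}\int_p\bar Wh\,\mathbf q\cdot\mathbf v+eE\,\mathrm{Re}\langle h,\mathbf q\cdot\partial_{\mathbf p}\ell\rangle,\tag{A2}
$$

$$
N=2T\left[\langle h^*,Ch\rangle+eE\,B(h^*,h;\ell)\right].\tag{A3}
$$

Put $c=h^*$ in Eq. (A1) and take the real part. Integrating by parts with $\partial_xW=-MvW$, and using Eqs. (6) and (A3), we get

$$
\mathrm{Re}\int_p\bar Wh=\frac N{2T}-eE\,K(h^*,h).\tag{A4}
$$

Next put $c=1$ and take the imaginary part. Since $[1]_r=0$,

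$$
\mathrm{Re}\int_p\bar Wh\,(\mathbf q\cdot\mathbf v-\omega)=2eE\,\mathrm{Im}K(h,1).\tag{A5}
$$

Substituting Eqs. (A4) and (A5) into Eq. (A2),

$$
\delta N=2TeE\left[K(h^*,h)-\frac2\omega\mathrm{Im}K(h,1)+\frac1\omega\mathrm{Re}\langle h,\mathbf q\cdot\partial_{\mathbf p}\ell\rangle\right].
$$

On the right we may use the equilibrium solution $h=L^{-1}1=i(1+s)/\omega$. The terms containing $K(s,1)$ cancel, and $K(1,1)=0$ by parity. The bracket equals $\Gamma/\omega^2$, which proves Eq. (9).

## Appendix B: Fluctuations in the dragged layer

Write $\delta n_i=\chi_i\phi_i+\nu_i$, where $\nu_i$ is the fluctuation driven by $\xi_i$. Solving for the potentials gives

$$
\phi_2=\mathcal U\nu_2+U_{12}\nu_1,\qquad \mathcal U=\frac{\tilde V}{1-\tilde V\chi_2},\qquad\tilde V=V+\frac{V_{12}^2\chi_1}{1-V\chi_1}.
$$

Here $\chi_1$ includes the dc field. Since $\mathrm{Im}\,\mathcal U=|\mathcal U|^2\mathrm{Im}\chi_2+|U_{12}|^2\mathrm{Im}\chi_1$,

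$$
\overline{|\phi_2|^2}=-\frac{2T}\omega\mathrm{Im}\,\mathcal U+S,\qquad S=|U_{12}|^2\delta N_1 .
$$

In layer 2, $c=c_\xi+s\phi_2$, where $c_\xi=L^{-1}(\xi/W)$ and $\nu_2=\langle1,c_\xi\rangle$. The covariance operator of $c_\xi$ is $2TL^{-1}CL^{\dagger-1}=T(L^{-1}+L^{\dagger-1})$. Applying it to the function 1 gives $\overline{c_\xi\nu_2^*}=-(2T/\omega)\,\mathrm{Im}\,s$. With primes denoting a second momentum, it follows that

$$
\overline{c\,\phi_2^*}=-\frac{2T}\omega\mathrm{Im}(s\,\mathcal U)+sS,\qquad
\overline{c\,c'^*}=\overline{c_\xi c_\xi'^*}-\frac{2T}\omega\mathrm{Im}(ss'\mathcal U)+ss'^*S .
$$

We insert these into Eq. (7). The terms containing $S$ give Eq. (10), and the others vanish:

1. The term $\overline{c_\xi c_\xi'^*}$ belongs to an isolated layer in equilibrium and carries no current.
2. The first term of $\overline{c\phi_2^*}$ is real. It drops out of the force, which is $\mathrm{Re}[i\langle\mathbf q\cdot\partial_{\mathbf p}\ell,\overline{c\phi_2^*}\rangle]$.
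3. The remaining term is proportional to the principal value of $\int d\omega\,\omega^{-1}\mathrm{Im}[\mathcal UK(s,s)]$. The function $\mathcal UK(s,s)$ is analytic in the upper half-plane and vanishes at infinity, so this integral equals $\pi\,\mathrm{Re}[\mathcal UK(s,s)]_{\omega=0}$. At $\omega=0$ we have $s=-1$, and $K(1,1)=0$.

## Appendix C: Range of validity of the small-$q$ limit

We assume some inelastic scattering, so that $C$ has at most the zero modes $1$ and $\varepsilon$. Let $\gamma_*=v_0/l_*$ and $\omega_0=qv_0\min(1,ql_*)$. By Eq. (20), the important wave vectors satisfy $qd\lesssim x_c$. Also $\omega_i^2\sim v_0^2\kappa q$.

*Frequencies $\omega\gg\omega_0$.* The operator neglected in Eq. (13) is of order $q^2v_0^2/\omega$. Its reactive part shifts $\omega_i^2$ by a relative amount $q/\kappa$. Its dissipative part, $q^2vC(C^2+\omega^2)^{-1}v$, adds a rate of order $q^2v_0^2\gamma_*/(\gamma_*^2+\omega^2)$. At the plasmon frequencies this is at most of order $\gamma_*q/\kappa$, or $(x_c/\kappa d)(l/l_*)$ relative to $\gamma$. The same estimate applies to $Y$, whose terms in this expansion each contain at least one collision operator.

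The expansion in $q$ misses Landau damping, which is proportional to $W$ at the energy $m\omega^2/2q^2$. That energy is of order $mv_0^2\kappa d/x_c$ or larger. Landau damping is therefore negligible compared with $\gamma$ if $\kappa d\gg x_c^2$.

*Frequencies $\omega\lesssim\omega_0$.* Write the integrand of Eq. (12) as

$$
\frac{y^2}{\omega^2\,|Z_1Z_2-y^2|^2}\prod_{i=1,2}\frac{Y_i}{V|\chi_i|^2},\qquad Z_i=1-\frac1{V\chi_i}.
$$

For $ql_*\gg1$ we use the collisionless $s$. For $ql_*\ll1$ we project Eq. (13) on the zero modes, which gives $q^2b=q^2D(q^2D-i\omega)^{-1}1$ with the positive diffusion matrix $D=PvC^{-1}vP$.

In both cases $Z_i=1+O(q/\kappa)$ and $|Y_i|/V|\chi_i|^2\lesssim(q/\kappa)(\omega/\omega_0)$. This region therefore adds to $J$ an amount of order

$$
\frac{q^2}{\kappa^2\omega_0}\,\frac{y^2}{(1-y^2)^2}.
$$

The first term of Eq. (18) alone is of order $y^2/[(1-y^2)\kappa qv_0l]$, provided that $\Lambda_i$ is of order unity. After the $q$ integration, the ratio of the two is of order $l/[\kappa d\min(d,l_*)]$. Together these estimates give Eq. (17).

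## Appendix D: Fast electron–electron scattering

Split $I$, $C$ and $K$ into electron–electron and momentum-relaxing parts, labeled $ee$ and $R$. Galilean invariance implies

$$
\int_p\ell(\mathbf p)\,I_{ee}[f(\mathbf p-p_d\hat x)]=\int_p\ell(\mathbf p+p_d\hat x)\,I_{ee}[f].
$$

For $f=f^0+Wc$, the terms of order $p_dc$ give

$$
\langle\partial_x\ell,C_{ee}c\rangle+2K_{ee}(v,c)=\langle\partial_x(C_{ee}\ell),c\rangle .
$$

Now $C_{ee}v=0$ and $C_{ee}\ell=v-C_R\ell$. The numerator in Eq. (25) is therefore exactly

$$
\mathcal N=\langle\partial_x\ell,\ v\,C_Rv+C_R(v^2)\rangle+\langle m^{-1}-\partial_x(C_R\ell),v^2\rangle+2K_R(v,v^2).
$$

The large rate $\gamma_{ee}$ no longer appears. We may thus set $\ell=\tau v$ and $1/\tau=\gamma=m\langle v,C_Rv\rangle/n$, with relative error $\gamma/\gamma_{ee}$.

For an even distribution $f$, define $\gamma[f]$ by $\int_pp_xI_R[f(\mathbf p-p_d\hat x)]=-n\gamma p_d$ at small $p_d$. Expanding to first order in $c$ gives

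$$
\delta(n\gamma)[c]=m\langle\partial_x(C_Rv),c\rangle-\frac{2m}\tau K_R(v,c).
$$

For $c=v^2$ the density changes by $n/m$. Using also $\langle1,C_R(v^2)\rangle=0$, we obtain

$$
\mathcal N=\frac{2n}{m^2}-\frac\tau m\,\delta(n\gamma)[v^2]=\frac n{m^2}\left(1-\delta\ln\gamma\,[mv^2]\right).
$$

Finally, $Wmv^2=-p_x\partial_xf^0$ generates the stretching of the distribution, and $\langle v,Cv\rangle=n/m\tau$. Equation (25) becomes Eq. (26).
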